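\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question*}{Motivating Question}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\OT}{\mathcal{O}_{\mathrm{Toda}}}
\newcommand{\wT}{\omega_{\mathrm{Toda}}}
\newcommand{\Sr}{S_{\mathrm{reg}}}
\newcommand{\Omr}{\Omega_{\mathrm{reg}}}

\title[Toda lattices, Slodowy slices, and Hessenberg varieties]{Toda lattices, Slodowy slices, and Hessenberg varieties:\\ a short proof of the Abe--Crooks embedding}
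\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Crooks embedded the Toda lattice into a Mishchenko--Fomenko system on $G\times\Sr$, where $G$ is a complex semisimple adjoint group and $\Sr$ is a regular Slodowy slice. They also identified $G\times\Sr$ with the open symplectic leaf in a family of Hessenberg varieties. We give short proofs of these results. The main observation is that the symplectic form, once restricted to $B\times\Sr$ for a Borel subgroup $B$, is pulled back from the Toda orbit along a natural projection. Every section of this projection is therefore symplectic, and the Abe--Crooks embedding is such a section. The results on Hessenberg varieties follow from one computation of Hamiltonian vectors.
\end{abstract}

\maketitle

\begin{scriptsize}
\tableofcontents
\end{scriptsize}

\section{Introduction}

\subsection{Motivation and context}
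In Kostant's formulation \cite{KostantToda}, the Toda lattice is an integrable system on a coadjoint orbit of a Borel subgroup. Its level sets are open subsets of centralizers of regular elements, and they are compactified by Hessenberg varieties. Abe and Crooks \cite{AC} showed that these compactifications fit into a Poisson variety $X(H_0)$, on which there is an integrable system containing the Toda lattice. Their construction passes through the system on $G\times\Sr$ found by Crooks and Rayan \cite{CrooksRayan}.

The longest step in \cite{AC} is to show that a certain map $\kappa$ from the Toda orbit to $G\times\Sr$ is symplectic. This map records how to conjugate a point into the slice $\Sr$, a problem that one solves by a recursion. Its differential is computed in \cite[Section 5]{AC} with the help of three auxiliary morphisms and the Baker--Campbell--Hausdorff formula.

\begin{question*}
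Can one see that $\kappa$ is symplectic without computing it or its differential?
\end{question*}

One can, because $\kappa$ has a left inverse that is just an orbit map. We use this to shorten the proof of the embedding theorem, and we give similarly direct proofs of the other main results of \cite{AC}.

\subsection{Overview of main results}\label{sub:overview}
Let $\fg$ be a complex semisimple Lie algebra of rank $r$, with Killing form $\langle\cdot,\cdot\rangle$ and adjoint group $G$.\footnote{Our $G$ is the group written $G/Z$ in \cite{AC}. The centre of the simply-connected cover acts trivially on $\fg$, so $\OT$ and $X(H_0)$ are the same for either group.} Choose a Borel subgroup $B$ and a maximal torus $T\subseteq B$, with Lie algebras $\fb$ and $\ft$ and simple roots $\Pi$. Choose root vectors $e_{\pm\alpha}$, $\alpha\in\Pi$, with $\langle e_\alpha,e_{-\alpha}\rangle=1$. Let $h=\sum_{\alpha\in\Pi}c_\alpha[e_\alpha,e_{-\alpha}]$ be the element of $\ft$ on which every simple root equals $-2$, and put
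\[
\xi:=\sum_{\alpha\in\Pi}e_{-\alpha},\qquad
\eta:=-\sum_{\alpha\in\Pi}c_\alpha e_\alpha,\qquad
\zeta:=-\sum_{\alpha\in\Pi}e_\alpha .
\]
We consider the following subvarieties of $\fg$:
\begin{align*}
\Sr&:=\xi+\ker(\ad_\eta), & \OT&:=\ft+\sum_{\alpha\in\Pi}\C^\times e_{-\alpha},\\
H_0&:=\fb+\sum_{\alpha\in\Pi}\C e_{-\alpha}, & H_0^\times&:=\fb+\sum_{\alpha\in\Pi}\C^\times e_{-\alpha}.
\end{align*}
The variety $\OT$ is a coadjoint orbit of $B$, with symplectic form $\wT$. The canonical form on $T^*G=G\times\fg$ restricts to a symplectic form $\Omr$ on $G\times\Sr$. Set $X(H_0):=G\times_BH_0$ and $X(H_0^\times):=G\times_BH_0^\times$, and define
\[
\mu:G\times\Sr\to\fg,\quad (g,p)\mapsto\Ad_g(p),\qquad\qquad
\mu_0:X(H_0)\to\fg,\quad [g,x]\mapsto\Ad_g(x).
\]
The fibres of $\mu_0$ are the Hessenberg varieties attached to $H_0$.

Let $f_1,\dots,f_r$ be homogeneous free generators of $\C[\fg]^G$, of degrees $d_1,\dots,d_r$. They vanish at the nilpotent element $\zeta$, so we may define the \emph{Mishchenko--Fomenko polynomials} $f_{ij}$ by
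\begin{equation}\label{eq:MF}
f_i(x+t\zeta)=\sum_{j=0}^{d_i-1}f_{ij}(x)\,t^j .
\end{equation}
The \emph{Toda lattice} consists of the functions $\sigma_i(v):=f_i(v+\zeta)$ on $\OT$. We compare it with the functions $\tau_{ij}:=\mu^*f_{ij}$ on $G\times\Sr$ and $\tilde\tau_{ij}:=\mu_0^*f_{ij}$ on $X(H_0)$.

As in \cite{AC}, a \emph{completely integrable system} on an irreducible $2n$-dimensional Poisson variety with an open dense symplectic leaf is a list of $n$ Poisson-commuting regular functions with generically independent differentials. An \emph{embedding} of such systems on symplectic varieties is a locally closed immersion that preserves the symplectic forms, and under which each function of the first system is a linear combination of pullbacks from the second.

The next five statements contain Theorems 1--3 and Corollaries 4--5 of \cite{AC}, with the same numbering.

\begin{theorem}\label{thm:embedding}
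There is a unique map $\kappa:\OT\to B\times\Sr$ with $\mu(\kappa(v))=v$ for all $v$. As a map to $G\times\Sr$, it is a closed immersion and an embedding of the completely integrable system $(\sigma_i)$ into the completely integrable system $(\tau_{ij})$.
\end{theorem}

The map in \cite[Subsection 5.3]{AC} has the form $v\mapsto(\nu(v),\Ad_{\nu(v)^{-1}}(v))$ with $\nu(v)\in B$, so it equals $\kappa$ by uniqueness.

\begin{theorem}\label{thm:poisson}
The variety $X(H_0)$ is a Poisson subvariety of $(T^*G)/B=G\times_B\fg$. It has exactly one open dense symplectic leaf, namely $X(H_0^\times)$.
\end{theorem}

\begin{theorem}\label{thm:open}
The map $\varphi:G\times\Sr\to X(H_0)$, $(g,p)\mapsto[g,p]$, is an open immersion with $\mu_0\circ\varphi=\mu$. It is a symplectomorphism onto $X(H_0^\times)$.
\end{theorem}

\begin{corollary}\label{cor:system}
The $\tilde\tau_{ij}$ are a completely integrable system on $X(H_0)$ with $\varphi^*\tilde\tau_{ij}=\tau_{ij}$. The Toda lattice embeds into the open leaf of this system by the map $\varphi\circ\kappa$, which is $v\mapsto[e,v]$.
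\end{corollary}

\begin{corollary}\label{cor:fibres}
For $x\in\fg$, the open part $\mu_0^{-1}(x)\cap X(H_0^\times)$ of the Hessenberg variety $\mu_0^{-1}(x)$ is non-empty exactly when $x$ is regular. It is then isotropic in $X(H_0^\times)$ and isomorphic to the stabilizer $Z_G(x)$.
\end{corollary}

\subsection{Connections to earlier research}
The results above, including the constructions of $\kappa$, $\varphi$ and the Poisson structure, are due to Abe and Crooks. Our two basic tools also appear in their paper. These are Kostant's normal form for $\xi+\fb$ \cite{KostantWhittaker} and the orthogonality of $\ker(\ad_\eta)$ and $\fb$. Our contribution is a shorter route from the tools to the results.
\begin{itemize}
\item For Theorem \ref{thm:embedding}, we compare the two forms on all of $B\times\Sr$, where each is visibly $\langle\xi,[\cdot,\cdot]\rangle$. This replaces the computation of $d\kappa$.
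\item For Theorems \ref{thm:poisson} and \ref{thm:open}, we compute the Hamiltonian vectors of $B$-invariant functions on $T^*G$. This replaces the orbit reduction theorem, the classification of the $B$-orbits in $\overline{\OT}$ and their closure order, and the passage from holomorphic to algebraic Poisson structures. We also write down the inverse of $\varphi$, so no criterion for open immersions is needed.
\end{itemize}

Theorem \ref{thm:open} is close to two familiar principles. One is that restriction to a Slodowy slice agrees with Whittaker reduction \cite{KostantToda,Balibanu,CRslices}, and our proof is a variant of this comparison with $B$ in place of its unipotent radical. The other is that symplectic induction from a coadjoint orbit can often be replaced by induction from a one-point orbit of a subgroup \cite{STS}. We do not invoke either principle.

The geometry of $X(H_0)$ has been developed further by B\u{a}libanu \cite{Balibanu}, who proved that it is log symplectic, and by Crooks and R\"oser \cite{CRhess}. Both works relate it to the wonderful compactification of $G$. Crooks \cite{Crooks} constructed a different embedding, from an open part of the Toda lattice into the universal centralizer. We know of no earlier proof of Theorem \ref{thm:embedding} other than that in \cite{AC}.

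\subsection{Organization}
Section \ref{sec:prelim} fixes conventions and recalls three classical results that are quoted in \cite{AC}: Kostant's normal form, the Mishchenko--Fomenko theorem, and the integrability of the Toda lattice. We include their known proofs, which an expert can skip. Section \ref{sec:toda} proves Theorem \ref{thm:embedding}, Section \ref{sec:poisson} proves Theorem \ref{thm:poisson}, and Section \ref{sec:connect} proves Theorem \ref{thm:open} and the corollaries.

\section{Conventions and classical preliminaries}\label{sec:prelim}

\subsection{The height grading}
Write $\fg=\bigoplus_k\fg_k$ for the grading by height of roots, with $\fg_0=\ft$, and $x_k$ for the component of $x$ in $\fg_k$. Put $\fu:=\bigoplus_{k>0}\fg_k$, $\fu_-:=\bigoplus_{k<0}\fg_k$, $\fb_-:=\ft\oplus\fu_-$ and $U:=\exp(\fu)$. The Killing form pairs $\fg_k$ with $\fg_{-k}$, so $\fb^\perp=\fu$. Both $H_0$ and $H_0^\times$ are $B$-stable, since $U$ acts trivially on $H_0/\fb$.

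The triples $(\xi,h,\eta)$ and $(\sum_\alpha c_\alpha e_{-\alpha},h,\zeta)$ are $\mathfrak{sl}_2$-triples, and $h$ acts on $\fg_k$ by $-2k$. The representation theory of $\mathfrak{sl}_2$ shows that $\fs:=\ker(\ad_\eta)$ is a graded subspace of $\fb$ with $\fg=[\fg,\xi]\oplus\fs$. For $k\geq0$, it also shows that $[\zeta,\fg_k]=\fg_{k+1}$ and that
\begin{equation}\label{eq:graded}
\fg_{k+1}\oplus\fs_k\to\fg_k,\qquad (y,z)\mapsto[y,\xi]+z,
\end{equation}
is an isomorphism. Counting dimensions gives $\dim\fs=r$, and also $\fs_0=0$ because $\dim\fg_1=\dim\fg_0$. Hence
\begin{equation}\label{eq:key}
\fs\subseteq\fu=\fb^\perp .
\end{equation}

\subsection{Kostant's normal form}
The following is \cite[Theorem 1.2]{KostantWhittaker}, with the torus added.

\begin{lemma}\label{lem:normal}
The map $\mu$ restricts to an isomorphism of varieties $B\times\Sr\to H_0^\times$.
\end{lemma}

\begin{proof}
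Given $x\in\fb$, consider the equation $\exp(\ad_y)(\xi+z)=\xi+x$ in the unknowns $y\in\fu$ and $z\in\fs$. Both sides lie in $\xi+\fb$. In height $k\geq0$ the equation reads
\[
[y_{k+1},\xi]+z_k=x_k+(\text{a polynomial in }y_1,\dots,y_k,z_0,\dots,z_{k-1}).
\]
By \eqref{eq:graded} and induction on $k$, there is a unique solution, and it is polynomial in $x$. So the action map $U\times\Sr\to\xi+\fb$ is an isomorphism. The action map $T\times(\xi+\fb)\to H_0^\times$ is one as well. Indeed, the coefficient of $e_{-\alpha}$ in $\Ad_t(\xi+x)$ is $\alpha(t)^{-1}$, and the simple roots identify $T$ with $(\C^\times)^r$. Compose the two isomorphisms.
\end{proof}

Differentiating at $(e,p)$, we obtain for each $p\in\Sr$ a linear isomorphism
\begin{equation}\label{eq:linear}
\fb\oplus\fs\to H_0,\qquad (a,z)\mapsto[a,p]+z .
\end{equation}

\subsection{Mishchenko--Fomenko polynomials}
Let $\nabla$ denote the gradient for the Killing form. The Poisson bracket on $\fg$ is $\{f,f'\}(x)=\langle x,[\nabla f(x),\nabla f'(x)]\rangle$. Since $f_i$ is invariant, $\nabla f_i$ is $G$-equivariant and $[x,\nabla f_i(x)]=0$.

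We use two standard facts of invariant theory. The first is that $\sum_id_i=\dim\fb$. The second is that the $\nabla f_i(x)$ are a basis of $\ker(\ad_x)$ when $x$ is regular \cite[Theorem 9]{KostantLie}; we need this only for $x=h$. Both are recalled in \cite[(0.1) and Theorem 1.1]{KostantMF}. The next result goes back to \cite{MF}, and the proof is that of \cite[Theorems 2.4 and 2.5]{KostantMF}.

\begin{lemma}\label{lem:MF}
The $f_{ij}$ Poisson-commute, and their differentials are independent at $h$.
\end{lemma}

\begin{proof}
For $s\neq t$, the vector $[\nabla f_i(x+s\zeta),\nabla f_k(x+t\zeta)]$ is orthogonal to $x+s\zeta$ and to $x+t\zeta$, and hence to $x$. Expanding in $s$ and $t$ gives the first claim. Next, $h+t\zeta=\exp(\frac t2\ad_\zeta)h$, so
\begin{equation}\label{eq:gradient}
\sum_j t^j\,\nabla f_{ij}(h)=\nabla f_i(h+t\zeta)=\exp(\tfrac t2\ad_\zeta)\nabla f_i(h).
\end{equation}
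The $\nabla f_i(h)$ span $\ft$, so the $\nabla f_{ij}(h)$ span $\sum_{j\geq0}\ad_\zeta^j(\ft)=\fb$. There are $\dim\fb$ of them.
\end{proof}

\subsection{The Toda orbit}
Let $\pi:\fg\to\fb_-$ be the projection along $\fu$. The Killing form identifies $\fb^*$ with $\fb_-$, and the coadjoint action becomes $b*v=\pi(\Ad_bv)$. Since $\fu$ is $B$-stable, $\pi$ is $B$-equivariant. By \eqref{eq:key},
\begin{equation}\label{eq:orbit}
\pi(\mu(b,p))=b*\xi\qquad\text{for all }(b,p)\in B\times\Sr .
\end{equation}
Lemma \ref{lem:normal} now gives $B*\xi=\pi(H_0^\times)=\OT$. The Kirillov--Kostant--Souriau form on this orbit is the $B$-invariant form
\begin{equation}\label{eq:KKS}
(\wT)_v\big(\pi[a,v],\pi[a',v]\big)=\langle v,[a,a']\rangle,\qquad a,a'\in\fb .
\end{equation}
The next result is Kostant's \cite{KostantToda}. Commutativity is proved by the Adler--Kostant--Symes argument \cite{Adler,KostantToda,Symes}.

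\begin{lemma}\label{lem:toda}
The $\sigma_i$ are a completely integrable system on $\OT$.
\end{lemma}

\begin{proof}
Fix $v\in\OT$ and write $\nabla f_i(v+\zeta)=a_i+n_i$ with $a_i\in\fb$ and $n_i\in\fu_-$. This vector lies in the kernel of the form $\beta:=\langle v+\zeta,[\cdot,\cdot]\rangle$. We have $d_v\sigma_i=\langle a_i,\cdot\rangle$ and $\zeta\perp\fb$, so
\[
\{\sigma_i,\sigma_k\}(v)=\langle v,[a_i,a_k]\rangle=\beta(a_i,a_k)=\beta(n_i,n_k).
\]
The last term vanishes, because $[n_i,n_k]$ has heights at most $-2$ and $v+\zeta$ has heights at most $1$. By \eqref{eq:gradient}, the $\ft$-components of the $\nabla f_i(h+\zeta)$ are a basis of $\ft$. So the functions $f_i(\cdot+\zeta)$ on $\fg_{-1}\oplus\ft$ have independent differentials at $h$, and hence generically. Finally, $\OT$ is open in this $2r$-dimensional vector space.
\end{proof}

\subsection{The cotangent bundle of $G$}
For a symplectic form $\omega$, we define Hamiltonian vector fields by $\omega(V_F,\cdot)=dF$ and the bracket by $\{F,F'\}=\omega(V_F,V_{F'})$. Left translation identifies $T^*G$ with $G\times\fg$, and each tangent space of $G\times\fg$ with $\fg\oplus\fg$. The canonical form $\Omega=-d\langle x,g^{-1}dg\rangle$ is given at $(g,x)$ by
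\begin{equation}\label{eq:Omega}
\Omega\big((y,z),(y',z')\big)=\langle y,z'\rangle-\langle y',z\rangle+\langle x,[y,y']\rangle .
\end{equation}
It is preserved by the $B$-action $b\cdot(g,x)=(gb^{-1},\Ad_bx)$, whose fundamental vectors are $a^\#:=(-a,[a,x])$ for $a\in\fb$. Substitution in \eqref{eq:Omega} gives the two moment map identities
\begin{align}
\Omega\big((w,0),(y,z)\big)&=\langle w,[y,x]+z\rangle,\label{eq:left}\\
\Omega\big(a^\#,(y,z)\big)&=-\langle a,z\rangle.\label{eq:right}
\end{align}

\section{The Toda lattice inside $G\times\Sr$}\label{sec:toda}

\subsection{The system on $G\times\Sr$}
We first verify that the target of $\kappa$ is an integrable system; compare \cite[Theorem 17]{CrooksRayan}.

\begin{proposition}\label{prop:system}
The form $\Omr$ is symplectic, and the $\tau_{ij}$ are a completely integrable system.
\end{proposition}

\begin{proof}
Suppose that $(y,z)\in\fg\oplus\fs$ is in the kernel of $\Omr$ at $(g,p)$. Pairing with $\fg\oplus0$ gives $[y,p]+z=0$, and pairing with $0\oplus\fs$ gives $y\perp\fs$. For $a\in\fb$ we have $\langle y,[a,p]\rangle=\langle a,z\rangle=0$. Since \eqref{eq:linear} is onto, $y\in H_0^\perp\subseteq\fb$. Since \eqref{eq:linear} is injective, $y=z=0$. Thus the closed form $\Omr$ is symplectic.

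We have $d\mu(y,z)=\Ad_g([y,p]+z)$. By \eqref{eq:left}, the Hamiltonian vector of $\mu^*f$ at $(g,p)$ is $\big(\Ad_{g^{-1}}\nabla f(\Ad_gp),0\big)$, and \eqref{eq:Omega} then gives $\{\mu^*f,\mu^*f'\}=\mu^*\{f,f'\}$. Also, $\mu$ is submersive at $(e,\xi)$, so it is dominant and generically submersive. By Lemma \ref{lem:MF}, the $\tau_{ij}$ commute and are generically independent. Their number is $\dim\fb=\frac12\dim(G\times\Sr)$.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Lemma \ref{lem:normal}, $\kappa$ exists and is unique: it is the restriction to $\OT$ of the inverse isomorphism $H_0^\times\to B\times\Sr$. It is a closed immersion, because $\OT=H_0^\times\cap\fb_-$ is closed in $H_0^\times$ and $B$ is closed in $G$.

Define $\rho:B\times\Sr\to\OT$ by $\rho(b,p):=b*\xi$. Let $(y,z),(y',z')\in\fb\oplus\fs$ be tangent vectors to $B\times\Sr$ at $(b,p)$. By \eqref{eq:key}, the vectors $z$, $z'$ and $p-\xi$ are orthogonal to $\fb$. So \eqref{eq:Omega} reduces to
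\[
\Omr\big((y,z),(y',z')\big)=\langle\xi,[y,y']\rangle .
\]
By \eqref{eq:KKS} and the $B$-invariance of $\wT$, this is also the value of $\rho^*\wT$ on the same vectors. Therefore
\[
\Omr\big|_{B\times\Sr}=\rho^*\wT .
\]
Equation \eqref{eq:orbit} gives $\rho(\kappa(v))=\pi(v)=v$, and so
\[
\kappa^*\Omr=(\rho\circ\kappa)^*\wT=\wT .
\]
Finally, $\kappa^*\tau_{ij}=f_{ij}|_{\OT}$, so \eqref{eq:MF} with $t=1$ says that $\sigma_i=\sum_j\kappa^*\tau_{ij}$. The two systems are completely integrable by Lemma \ref{lem:toda} and Proposition \ref{prop:system}.
\end{proof}

\section{The Poisson variety $X(H_0)$}\label{sec:poisson}

The quotient map $q:G\times\fg\to G\times_B\fg$ is a Zariski-locally trivial principal $B$-bundle. Regular functions on an open subset of the base are thus the $B$-invariant regular functions on its preimage. These are closed under the Poisson bracket, since $B$ preserves $\Omega$. So $G\times_B\fg$ is a Poisson variety and $q$ is a Poisson morphism.

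\begin{lemma}\label{lem:ham}
As $F$ ranges over the regular functions defined near $[g,x]\in G\times_B\fg$, the Hamiltonian vector of $q^*F$ at $(g,x)$ ranges over $\fg\oplus\fu$.
\end{lemma}

\begin{proof}
The differentials $d(q^*F)$ fill out the annihilator of $\ker dq=\{a^\#:a\in\fb\}$. The Hamiltonian vectors therefore fill out the $\Omega$-orthogonal of $\ker dq$, which is $\fg\oplus\fb^\perp$ by \eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Since $\fu\subseteq H_0$, Lemma \ref{lem:ham} shows that every Hamiltonian vector field on $G\times_B\fg$ is tangent to the subbundle $X(H_0)$. The ideal sheaf of $X(H_0)$ is therefore Poisson, and $X(H_0)$ is a Poisson subvariety.

Now $X(H_0)$ is the disjoint union of the smooth connected subvarieties $G\times_B(\mathcal O+\fu)$, where $\mathcal O$ runs over the $B$-orbits in $\pi(H_0)$. The tangent space to $G\times(\mathcal O+\fu)$ at $(g,x)$ is
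\[
\fg\oplus([\fb,x]+\fu)=(\fg\oplus\fu)+\ker dq .
\]
By Lemma \ref{lem:ham}, the tangent spaces to $G\times_B(\mathcal O+\fu)$ are thus exactly the spaces of Hamiltonian vectors. So each of these subvarieties is open in a symplectic leaf. Leaves are connected, so these subvarieties are the leaves. The choice $\mathcal O=\OT$ gives $X(H_0^\times)$, which is open and dense. No other leaf can be open, as leaves are disjoint.
\end{proof}

\section{Relating $G\times\Sr$ to $X(H_0)$}\label{sec:connect}

\subsection{The open leaf}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Clearly $\mu_0\circ\varphi=\mu$. Let $x\mapsto(b(x),p(x))$ be the inverse of the isomorphism in Lemma \ref{lem:normal}. The morphism $(g,x)\mapsto(g\,b(x),p(x))$ on $G\times H_0^\times$ is $B$-invariant, and it descends to an inverse of $\varphi:G\times\Sr\to X(H_0^\times)$. So $\varphi$ is an open immersion with image $X(H_0^\times)$.

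Fix $(g,p)\in G\times\Sr$. Let $F$ be a regular function near $[g,p]$ on $G\times_B\fg$, and let $V$ be the Hamiltonian vector of $q^*F$ at $(g,p)$. By Lemma \ref{lem:ham}, $V\in\fg\oplus H_0$. By \eqref{eq:linear}, we can then write
\[
V=W+a^\#,\qquad W\in\fg\oplus\fs,\quad a\in\fb .
\]
By \eqref{eq:key} and \eqref{eq:right}, $a^\#$ is $\Omega$-orthogonal to $\fg\oplus\fs=T_{(g,p)}(G\times\Sr)$. Since $\varphi$ is the restriction of $q$, it follows that $\Omr(W,\cdot)=d(\varphi^*F)$. That is, $W$ is the Hamiltonian vector of $\varphi^*F$. Its image $d\varphi(W)=dq(V)$ is the Hamiltonian vector of $F$. Hence $\varphi$ is a Poisson isomorphism onto the leaf $X(H_0^\times)$, and so a symplectomorphism.
\end{proof}

\subsection{The system on $X(H_0)$}

\begin{proof}[Proof of Corollary \ref{cor:system}]
The identity $\mu_0\circ\varphi=\mu$ gives $\varphi^*\tilde\tau_{ij}=\tau_{ij}$. By Theorem \ref{thm:open} and Proposition \ref{prop:system}, the $\tilde\tau_{ij}$ are a completely integrable system on $X(H_0^\times)$. This set is open and dense, so the same holds on $X(H_0)$. Theorems \ref{thm:embedding} and \ref{thm:open} show that $\varphi\circ\kappa$ is an embedding of integrable systems. If $\kappa(v)=(b,p)$, then $\varphi(\kappa(v))=[b,p]=[e,\Ad_bp]=[e,v]$.
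\end{proof}

\subsection{Consequences for Hessenberg varieties}
For the last corollary only, we quote Kostant's theorem that $\Sr$ consists of regular elements and meets each regular adjoint orbit exactly once \cite[Theorem 8]{KostantLie}. The argument follows \cite{CrooksRayan}.

\begin{proof}[Proof of Corollary \ref{cor:fibres}]
Theorem \ref{thm:open} identifies the variety in question with $\mu^{-1}(x)\subseteq G\times\Sr$. By Kostant's theorem, this fibre is non-empty exactly when $x$ is regular. In that case $x=\Ad_g(p)$ for some $g\in G$ and a unique $p\in\Sr$, so $\mu^{-1}(x)=Z_G(x)g\times\{p\}$. Its tangent vectors have the form $(y,0)$ with $[y,p]=0$, and any two of them are $\Omega$-orthogonal by \eqref{eq:left}.
\end{proof}

\end{document}
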